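\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\hg}{{\widehat\gamma}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\centerline{\Large An elementary proof of the non-stationary difference equation}
\smallskip
\centerline{\Large for $q$-Virasoro conformal blocks}

\vspace{4ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\bigskip

{\footnotesize
The five-point $q$-Virasoro block with one degenerate field is represented by a Nekrasov sum over four partitions. Shakirov found a non-stationary difference equation for this sum and proved it at one value of the four masses. We prove it for all masses. On a Zariski dense set of masses, two of the four partitions can be summed over explicitly. The remaining sum is a twisted trace on a shuffle algebra, and the equation follows by applying this trace to a product of four $q$-exponentials. The only summation formula taken from the literature is the $q$-binomial theorem.
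}

\section{Introduction}

A Virasoro conformal block with a degenerate field satisfies the differential equation of Belavin, Polyakov and Zamolodchikov \cite{BPZ}. For five points this is a Schr\"odinger equation in which one cross-ratio serves as time. The Virasoro algebra has a $q,t$-deformation \cite{SKAO}, whose blocks correspond to five-dimensional Nekrasov functions \cite{AY}, and it is natural to ask what the equation becomes. Shakirov \cite[Theorem 20]{Sh} gave the answer
\[
\Psi(t\Lambda,x)=\cA_1\,\hg\,\cA_2\,\hg\,\cA_3\ \Psi\Big(\Lambda,\frac{x}{tqQ}\Big),
\qquad \hg\,x^i=q^{i(i+1)/2}x^i .
\]
Here $\Psi$ is the Higgsed $SU(2)\times SU(2)$ Nekrasov function and the $\cA_i$ are explicit infinite products. The proof in \cite{Sh} covers one value of the masses $T_1,\dots,T_4$, at which $\Psi$ reduces to a Macdonald function. The general statement was checked there to finite order.

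The closest earlier work is by Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada. They related the equation to quantum $q$-Painlev\'e VI \cite{A1}, and then proved that a gauge-equivalent equation is solved by a different series, the affine Laumon partition function \cite{A2}. Their proof has three parts. After a truncation of the masses, the operator is computed as an explicit $R$-matrix. The Laumon series is identified with a Jackson integral of Selberg type. The $R$-matrix is then compared with the difference system for that integral, which Ito \cite{Ito} had found in Gauss-decomposed form from three-term relations among interpolation polynomials. A similar Jackson representation of $\Psi$ itself, based on the topological vertex, is announced in \cite{A2} with the details deferred. We have not found those details in print.

In this paper we start from the series $\Psi$ and prove the equation for arbitrary masses. Two steps make the argument short. One summation formula (Lemma 5) takes $\Psi$ directly to the Jackson sum and produces all the double infinite products in $\cA_1$ and $\cA_3$. One identity between $q$-exponentials (Proposition 12) then gives the shift $\Lambda\to t\Lambda$ in exactly the form required. It replaces both the computation of the $R$-matrix and Ito's theorem.

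Several ingredients are borrowed, although we prove all of them. From \cite{A2} we take the strategy of truncating the masses and interpolating, the use of Matsuo's polynomials \cite{Mat}, and the conversion of $\hg$ into finite products. Writing truncated Nekrasov sums in finitely many variables is a standard device \cite{AHKS}. The operator of Lemma 5 is a discrete relative of the Baxter operator for Macdonald polynomials \cite{GLO}, and closely related sums occur in \cite{LSW,OS}. The shuffle product is that of \cite{FO,TV}, Lemma 11 is summation by parts in the manner of Aomoto \cite{Ao}, and eq.~(\ref{add}) is a form of Sch\"utzenberger's addition law \cite{Schu}.

\section{The degenerate conformal block}

Put $v=q^{1/2}t^{-1/2}$. The coefficients of the equation to be proved are rational in $v,t,Q$. We may therefore assume that $|q|,|t|<1$ and that $q,t,Q$ are multiplicatively independent. We write
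\[
(w;q)_k=\prod_{i=0}^{k-1}(1-q^iw),\qquad \varphi(w)=(w;q)_\infty,\qquad \Phi(w)=\prod_{i,j\ge0}(1-q^it^jw).
\]
We use the $q$-binomial theorem \cite[\S1.3]{GR}, with base $q$ or $t$, in the form
\begin{equation}
\frac{\varphi(Bw)}{\varphi(Aw)}=\sum_{k\ge0}\frac{[A,B]_k}{(q;q)_k}\,w^k,\qquad [A,B]_k=\prod_{i=0}^{k-1}(A-q^iB).
\label{qbin}
\end{equation}

\paragraph{Definition 1. \cite[Definitions 15 and 19]{Sh}} For partitions $\lambda,\kappa$ with transposes $\lambda',\kappa'$, let
\begin{equation}
\cN_{\lambda,\kappa}(w)=\prod_{(i,j)\in\lambda}\big(1-wq^{\lambda_i-j}t^{\kappa'_j-i+1}\big)\prod_{(i,j)\in\kappa}\big(1-wq^{-\kappa_i+j-1}t^{-\lambda'_j+i}\big).
\label{Nek}
\end{equation}
The series $\Psi\in{\mathbb C}[[x,\Lambda/x]]$ is the sum over pairs of partitions $\nu=(\nu_1,\nu_2)$ and $\mu=(\mu_1,\mu_2)$
\begin{equation}
\Psi(\Lambda,x)=\sum_{\nu,\mu}{\mathfrak p}_1^{|\nu|}{\mathfrak p}_2^{|\mu|}\prod_{a,b=1}^2
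\frac{\cN_{\varnothing,\nu_b}(v{\mathfrak f}^+_a/{\mathfrak n}_b)\ \cN_{\nu_a,\mu_b}(t{\mathfrak n}_a/{\mathfrak m}_b)\ \cN_{\mu_b,\varnothing}(v{\mathfrak m}_b/{\mathfrak f}^-_a)}
{\cN_{\nu_a,\nu_b}({\mathfrak n}_a/{\mathfrak n}_b)\ \cN_{\mu_a,\mu_b}({\mathfrak m}_a/{\mathfrak m}_b)},
\label{Psi}
\end{equation}
where
\[
{\mathfrak p}_1=\frac{T_2x}{v},\quad {\mathfrak p}_2=\frac{T_4\Lambda}{tvx},\quad {\mathfrak n}=(1,Q),\quad {\mathfrak m}=(1,tQ),\quad
{\mathfrak f}^+=(T_1Q,T_2^{-1}),\quad {\mathfrak f}^-=(T_3^{-1},tQT_4).
\]

\paragraph{Definition 2.} Put $\xi_a=1/(t{\mathfrak n}_a)$ and $\eta_a=1/{\mathfrak m}_a$, so that $\eta_1=t\xi_1=1$ and $\eta_2=\xi_2=1/(tQ)$. Suppose that $\nu_a$ and $\mu_a$ have at most $r_a$ columns. The \emph{column variables} of $\nu$ and $\mu$ are the $(r_1+r_2)$-tuples
\[
y=\big(\xi_aq^{1-j}t^{(\nu_a)'_j}\big),\qquad z=\big(\eta_aq^{1-j}t^{(\mu_a)'_j}\big),\qquad a=1,2,\quad 1\le j\le r_a .
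\]
Their values for empty partitions are denoted $y^0,z^0$. The \emph{content} of a box $(i,j)\in\nu_a$ is $s=\xi_aq^{1-j}t^{i-1}$, which is the value of the column variable just before that box is added. Contents for $\mu$ are defined with $\eta$ in place of $\xi$, and $\prod_{s\in\nu}$ is the product over the contents of all boxes. Finally, let
\[
\cN(\nu,\mu)=\prod_{a,b}\cN_{\nu_a,\mu_b}(\eta_b/\xi_a),\qquad
\Pi(y,z)=\prod_{i,j}\frac{(tz_i/y_j;t)_\infty}{(tq^{-1}z_i/y_j;t)_\infty}.
\]
In $\cN(\nu,\nu)$ we use $\xi$ in both places, and in $\cN(\mu,\mu)$ we use $\eta$.

\medskip
Since $\cN_{\lambda,\varnothing}(w)=\prod_{\lambda}(1-wq^{j-1}t^{1-i})$ and $\cN_{\varnothing,\lambda}(w)=\prod_{\lambda}(1-wq^{-j}t^{i})$, the summand of (\ref{Psi}) is
\begin{equation}
{\mathfrak p}_1^{|\nu|}{\mathfrak p}_2^{|\mu|}\,\frac{\cN(\nu,\mu)}{\cN(\nu,\nu)\,\cN(\mu,\mu)}
\prod_{s\in\nu}\Big(1-\frac{tQT_1s}{v}\Big)\Big(1-\frac{ts}{vT_2}\Big)
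\prod_{s\in\mu}\Big(1-\frac{vT_3}{s}\Big)\Big(1-\frac{v\eta_2}{T_4s}\Big).
\label{summand}
\end{equation}

\paragraph{Lemma 3.} (i) $\cN(\nu,\mu)=0$ unless $(\nu_1)'_j\le(\mu_1)'_j+1$ and $(\nu_2)'_j\le(\mu_2)'_j$ for all $j$.

\noindent(ii) As meromorphic functions of independent variables $\xi,\eta$,
\begin{equation}
\cN(\nu,\mu)=\frac{\Pi(y,z)}{\Pi(y^0,z^0)}\ \prod_{a=1}^2\ \prod_{s\in\nu}\Big(1-\frac{q^{-r_a}\eta_a}{s}\Big)\prod_{s\in\mu}\Big(1-\frac{tq^{r_a-1}s}{\xi_a}\Big).
\label{column}
\end{equation}

\paragraph{Proof.} (i) Let $\delta\in\{0,1\}$, and suppose that $j$ is the largest index with $\lambda'_j>\kappa'_j+\delta$. For $i=\kappa'_j+\delta+1$ we have $\lambda'_{j+1}<i\le\lambda'_j$, so $\lambda_i=j$. The box $(i,j)\in\lambda$ then gives a zero factor in $\cN_{\lambda,\kappa}(t^\delta)$. Apply this to $\cN_{\nu_1,\mu_1}(t)$ and $\cN_{\nu_2,\mu_2}(1)$.

(ii) Write $\cN_{\lambda,\kappa}(w)=\prod(1-w\chi)$ with monomials $\chi$ in $q,t$, and put
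\[
g_{ij}=q^{j-i}\,\frac{t^{1+\kappa'_i-\lambda'_j}-t}{1-t}.
\]
The boxes of $\lambda$ in column $i$ and in rows of length $j\ge i$ contribute a geometric sum $g_{ij}-q^{-1}g_{i,j+1}$ to $\sum\chi$. The boxes of $\kappa$ in column $j$ and in rows of length $i\ge j$ contribute $g_{i+1,j}-q^{-1}g_{ij}$. Hence, for $r\ge\lambda_1$ and $r'\ge\kappa_1$,
\[
\sum\chi=(1-q^{-1})\sum_{i\le r',\,j\le r}g_{ij}+\sum_{j\le r}g_{r'+1,j}-q^{-1}\sum_{i\le r'}g_{i,r+1}.
\]
For $r=r'$ this is the sum of the contributions just listed. The right side does not change when $r$ or $r'$ increases, because $g_{i,j+1}=qg_{ij}$ for $j>r$ and $g_{i+1,j}=q^{-1}g_{ij}$ for $i>r'$. The last two terms correspond to the factors $\cN_{\lambda,\varnothing}(q^{-r'}w)$ and $\cN_{\varnothing,\kappa}(q^rw)$, and $g_{ij}$ corresponds to $(wq^{j-i}t^{1+\kappa'_i-\lambda'_j};t)_\infty/(wq^{j-i}t;t)_\infty$. Take $(\lambda,\kappa,w)=(\nu_a,\mu_b,\eta_b/\xi_a)$ and multiply over $a,b$. \qed

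\paragraph{Definition 4.} The generating function of Matsuo's polynomials in $y_1,\dots,y_L$ is
\[
M_L(y;a,b,u)=\sum_{I\sqcup J=\{1,\dots,L\}}(-u)^{|I|}q^{\binom{|I|}2}\,\omega(I,J)\prod_{i\in I}(1-by_i)\prod_{j\in J}(1-ay_j),
\qquad \omega(I,J)=\prod_{i\in I,\,j\in J}\frac{qy_i-y_j}{y_i-y_j}.
\]
It is symmetric and has at most simple poles on the diagonals, so it is a polynomial. It is \emph{multi-affine}, that is, of degree at most one in each $y_i$. At $y_L=1/a$ only the terms with $L\in I$ survive, and they give
\begin{equation}
M_L(y_1,\dots,y_{L-1},1/a;\,a,b,u)=-uq^{L-1}(1-b/a)\,M_{L-1}(y_1,\dots,y_{L-1};\,a/q,b,u).
\label{freeze}
\end{equation}
A symmetric multi-affine polynomial is determined by the coefficients of $y_1\cdots y_r$, $0\le r\le L$. Such a coefficient is found by dividing by $y_1\cdots y_r$ and taking the limit
\begin{equation}
y_1\gg\dots\gg y_r\gg1\gg y_{r+1}\gg\dots\gg y_L .
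\label{limit}
\end{equation}
In this limit $q^{\binom{|I|}2}\omega(I,J)\to\prod_{i\in I}q^{L-i}$.

\paragraph{Lemma 5.} Let $y_1,\dots,y_L$ be independent variables. For $k\in{\mathbb Z}_{\ge0}^L$ put $z_i=t^{k_i}y_i$ and
\[
C_k(y)=\frac{\Pi(y,z)}{\Pi(z,z)}=\prod_{i,j=1}^L\frac{(tq^{-1}z_i/z_j;t)_{k_j}}{(tz_i/z_j;t)_{k_j}}.
\]
Then, as power series in $p$,
\begin{equation}
\sum_kp^{|k|}\,C_k(y)\prod_{i=1}^L(1-cz_i)=\prod_{j=1}^L\frac{(t^2q^{-j}p;t)_\infty}{(q^{1-j}p;t)_\infty}\ \cdot\ M_L\big(y;\,c,\ qc/t,\ tq^{-L}p\big).
\label{sum}
\end{equation}

\paragraph{Proof.} Each coefficient on the left is a symmetric rational function of $y$. We show first that it is a multi-affine polynomial. With the multiset $S_k=\{t^hy_j:\ 1\le j\le L,\ 0\le h<k_j\}$ we have
\[
C_k(y)=\prod_i\prod_{s\in S_k}\frac{1-q^{-1}z_i/s}{1-z_i/s}.
\]
By symmetry it suffices to examine the poles on a hyperplane $y_1=t^dy_2$, $d\in{\mathbb Z}$. Put $y_1=\epsilon t^dy_2$. The term $C_k$ is singular at $\epsilon=1$ only in two mutually exclusive cases. If $0\le k_1+d<k_2$, it has one singular factor, $1/(1-\epsilon)$. If $0\le k_2-d<k_1$, it has one singular factor, $1/(1-\epsilon^{-1})$.

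The involution $(k_1,k_2)\mapsto(k_2-d,k_1+d)$ exchanges the two cases and preserves $|k|$. At $\epsilon=1$ it exchanges $z_1$ and $z_2$. It therefore also preserves $S_k$, because $\sum_{s\in S_k}s=\sum_j(y_j-z_j)/(1-t)$ identically in $t$. So the regular factors of two paired terms agree at $\epsilon=1$, and their residues cancel. Since $C_k$ stays bounded when any one $y_i$ tends to $0$ or $\infty$, each coefficient on the left of (\ref{sum}) is a multi-affine polynomial.

In the limit (\ref{limit}), $C_k\to\prod_jq^{(1-j)k_j}(t/q;t)_{k_j}/(t;t)_{k_j}$. By the binomial theorem with base $t$, the coefficient of $y_1\cdots y_r$ on the left is
\[
(-c)^r\prod_{j\le r}\frac{(t^2q^{-j}p;t)_\infty}{(tq^{1-j}p;t)_\infty}\ \prod_{j>r}\frac{(tq^{-j}p;t)_\infty}{(q^{1-j}p;t)_\infty}.
\]
The same coefficient of $M_L(y;a,b,u)$ is $\prod_{j\le r}(ubq^{L-j}-a)\prod_{j>r}(1-uq^{L-j})$. For the arguments in (\ref{sum}) this equals $(-c)^r\prod_{j\le r}(1-q^{1-j}p)\prod_{j>r}(1-tq^{-j}p)$, so the two sides agree. \qed

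\paragraph{Definition 6.} For integers $l\ge m\ge1$ and $n\ge1$, specialize three of the masses to
\begin{equation}
vT_2=q^{-m},\qquad vT_3=q^{-l},\qquad T_4=vq^n .
\label{spec}
\end{equation}
Put $N=m+n$ and
\[
a_1=tq^{m-1},\quad a_2=tQq^{n-1},\quad b_1=q^l,\quad b_2=\frac{tQT_1}{v},\quad \zeta=tq^{n-l-1}\Lambda,\quad u=\frac{q^{-l}\Lambda}{x},
\]
and let $\alpha_i(y)=1-a_iy$ and $\beta_i(y)=1-b_iy$. The \emph{average} of a symmetric polynomial $F$ in $N$ variables is the power series in $\Lambda$
\begin{equation}
\av F=\sum_\nu W(\nu)F(y),\qquad W(\nu)=\frac1{\Pi(y,y)}\prod_{s\in\nu}\frac{\zeta\,\beta_1(s)\beta_2(s)}{\alpha_1(ts)\alpha_2(ts)}.
\label{W}
\end{equation}
Here $\nu_1,\nu_2$ have at most $m,n$ columns, and $y$ are their column variables for $(r_1,r_2)=(m,n)$.

\paragraph{Proposition 7.} Under (\ref{spec}) we have $\Psi(\Lambda,x)={\rm const}\cdot G(\Lambda/x)\,\psi(\Lambda,x)$, with a constant independent of $\Lambda,x$, where
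\begin{equation}
\psi(\Lambda,x)=u^{-m}\av{M_N(y;a_1,b_1,u)},\qquad
G(w)=\frac{\Phi(tvT_3w)\,\Phi(vT_4w)}{\Phi(v^3T_3w)\,\Phi(tv^{-1}T_4w)}.
\label{psi}
\end{equation}

\paragraph{Proof.} The two products over boxes in (\ref{summand}) become
\[
\prod_{s\in\nu}\beta_2(s)(1-tq^ms)\ \prod_{s\in\mu}(1-q^{-l}/s)(1-q^{-n}\eta_2/s).
\]
They vanish unless $\nu_1,\mu_1,\mu_2$ have at most $m,l,n$ columns. By Lemma 3(i), $\nu_2$ then has at most $n$ columns as well.

\emph{The summand.} Take $(r_1,r_2)=(l,n)$ and $L=l+n$. By Lemma 3(i) we may assume that $z_i=t^{k_i}y_i$ with all $k_i\ge0$, and then $|\mu|=|\nu|+|k|-l$. In $\Pi(y,z)$, $\Pi(y,y)$ and $\Pi(z,z)$, every argument that is a power of $t$ is a positive power of $t$. These products are thus finite and nonzero, and (\ref{column}) applies to $\cN(\nu,\mu)$ and $\cN(\mu,\mu)$. With $c=tq^{l-1}$, all products over $s\in\mu$ cancel except
\[
\prod_{s\in\mu}\frac{1-cts}{1-cs}=\prod_{i=1}^L\frac{1-cz_i}{1-cz_i^0}.
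\]
Up to an overall constant, the summand (\ref{summand}) is therefore
\begin{equation}
{\mathfrak p}_2^{\,|k|-l}\,C_k(y)\prod_{i=1}^L(1-cz_i)\ \times\
\frac{({\mathfrak p}_1{\mathfrak p}_2)^{|\nu|}}{\cN(\nu,\nu)}\prod_{s\in\nu}\beta_2(s)(1-tq^ms)\Big(1-\frac{q^{-l}}s\Big)\Big(1-\frac{q^{-n}\xi_2}s\Big).
\label{split}
\end{equation}
For $\cN(\nu,\nu)$ use (\ref{column}) with $(r_1,r_2)=(m,n)$. Its factor for each box is $(1-t^{-1}q^{-m}/s)(1-q^{-n}\xi_2/s)\,\alpha_1(ts)\alpha_2(ts)$. Since
\[
\frac{(1-tq^ms)(1-q^{-l}/s)}{1-t^{-1}q^{-m}/s}=tq^{m-l}\beta_1(s),\qquad tq^{m-l}\,{\mathfrak p}_1{\mathfrak p}_2=\zeta,
\]
the expression after $\times$ in (\ref{split}) is a constant multiple of $W(\nu)$.

\emph{The sum over $\mu$.} For fixed $\nu$ we may sum over all $k\in{\mathbb Z}^L_{\ge0}$, because the extra terms vanish. Indeed, write $z_i=t^{h_i}z_i^0$. If $h_i<h_{i+1}$ for two adjacent columns of the same diagram, then $C_k$ contains the factor $(t^{1+h_i-h_{i+1}};t)_{k_{i+1}}$. It is zero, since $h_i-h_{i+1}+k_{i+1}\ge k_i\ge0$. Otherwise the $h_i$ are the column heights of a pair of partitions unless $h_l=-1$, and in that case $1-cz_l=0$. No denominator of $C_k$ vanishes, because $y_i/y_j\notin t^{\mathbb Z}$ for $i\ne j$.

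Apply Lemma 5 with $p={\mathfrak p}_2=q^n\Lambda/(tx)$, so that $tq^{-L}p=u$ and $qc/t=b_1$. As $u=vT_3\Lambda/x$ and $q^Lu=T_4\Lambda/(vx)$, the prefactor in (\ref{sum}) is
\[
\frac{\Phi(tu)\,\Phi(v^2q^Lu)}{\Phi(tq^Lu)\,\Phi(v^2u)}=G(\Lambda/x).
\]
Hence $\Psi={\rm const}\cdot G\,u^{-l}\sum_\nu W(\nu)M_L(y;c,b_1,u)$. The columns $l,l-1,\dots,m+1$ of $\nu_1$ are empty, and their variables are $1/c,\,q/c,\,q^2/c,\dots$. Removing them one at a time by (\ref{freeze}) gives $M_L(y;c,b_1,u)={\rm const}\cdot u^{l-m}M_N(y;a_1,b_1,u)$. \qed

\section{Non-stationary difference equation}

\paragraph{Theorem 8.} For arbitrary $T_1,T_2,T_3,T_4$ and generic $q,t,Q$, the formal series (\ref{Psi}) satisfies
\begin{equation}
\Psi(t\Lambda,x)=\cA_1\ \hg\ \cA_2\ \hg\ \cA_3\ \Psi\Big(\Lambda,\frac x{tqQ}\Big),
\label{main}
\end{equation}
where $\hg\,\Lambda^jx^i=q^{i(i+1)/2}\Lambda^jx^i$ and
\begin{align*}
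\cA_1&=\frac1{\varphi(T_1tvx)}\ \frac{\Phi(T_3t^2v\Lambda/x)}{\Phi(T_3qv\Lambda/x)}\ \frac{\Phi(T_4t^2v\Lambda/x)}{\Phi(T_4t^2v^{-1}\Lambda/x)},\\
\cA_2&=\frac{\varphi(qT_2T_3\Lambda)\,\varphi(tT_1T_4\Lambda)}{\varphi(-T_1T_2x)\,\varphi(-x/Q)\,\varphi(-T_3T_4Qqt\Lambda/x)\,\varphi(-q\Lambda/x)},\\
\cA_3&=\frac1{\varphi(T_2Q^{-1}q^{-1}vx)}\ \frac{\Phi(T_3Qq^2v\Lambda/x)}{\Phi(T_3Qq^2v^{-1}\Lambda/x)}\ \frac{\Phi(T_4Qt^3v\Lambda/x)}{\Phi(T_4Qq^2v^{-1}\Lambda/x)}.
\end{align*}
This is Theorem 20 of \cite{Sh}. To prove it we need to know how the average (\ref{W}) changes under $\Lambda\to t\Lambda$.

\paragraph{Definition 9.} The \emph{shuffle product} of symmetric polynomials $F$ and $H$ in $k$ and $j$ variables is the symmetric polynomial
\[
F*H=\sum_{I\sqcup J=\{1,\dots,k+j\},\ |I|=k}\omega(I,J)\,F(y_I)\,H(y_J).
\]
It is associative, since both bracketings of a triple product carry the weight $\omega(I,J)\,\omega(I,K)\,\omega(J,K)$. We grade by the number of variables and allow infinite sums. The average of such a sum means the average of its component in $N$ variables. For a polynomial $f$ in one variable, put
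\[
f^{(k)}=f(y_1)\cdots f(y_k),\qquad E(f)=\sum_{k\ge0}f^{(k)} .
\]
The element $E(f)$ has constant term $1$, so it is invertible for $*$. In this notation (\ref{psi}) reads
\begin{equation}
\psi(\Lambda,x)=\sum_{k=0}^N(-1)^kq^{\binom k2}u^{k-m}J_k(\Lambda),\qquad J_k(\Lambda)=\av{\beta_1^{(k)}*\alpha_1^{(N-k)}}.
\label{J}
\end{equation}

\paragraph{Lemma 10.} For scalars $A,B$,
\begin{align}
E(f)*E(Ayf)&=E\big((1+Ay)f\big),\label{add}\\
E(Af)*E(Bf)^{-1}=E(Bf)^{-1}*E(Af)&=\sum_{k\ge0}[A,B]_k\,f^{(k)}.\label{ratio}
\end{align}

\paragraph{Proof.} After removing $\prod_if(y_i)$, eq.~(\ref{add}) says that $\sum_{I,J}\omega(I,J)\prod_{j\in J}Ay_j=\prod_j(1+Ay_j)$. Both sides are symmetric and multi-affine. In the limit (\ref{limit}) only $J=\{1,\dots,r\}$ contributes, with $\omega\to1$. So the coefficient of $y_1\cdots y_r$ is $A^r$ on both sides.

Next, the ratio $(f*f^{(k-1)})/f^{(k)}$ is a polynomial of degree zero. By the same limit it equals $1+q+\dots+q^{k-1}$. Thus $f^{(k)}=(1-q)^kf^{*k}/(q;q)_k$, which means that $E(Af)=1/\varphi((1-q)Af)$ in the commutative subalgebra generated by $f$. Eq.~(\ref{ratio}) is now (\ref{qbin}). \qed

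\paragraph{Lemma 11.} The average is a twisted trace: for every $F$,
\begin{equation}
\av{(\zeta\beta_1\beta_2)*F}=\av{F*(\alpha_1\alpha_2)},
\label{trace}
\end{equation}
where $\beta_1\beta_2$ and $\alpha_1\alpha_2$ are quadratic polynomials in one variable.

\paragraph{Proof.} We may assume that $F$ has $N-1$ variables. Both sides are sums over a pair $\nu$ and a column $i$. Their terms are the value of $F$ at the other column variables, multiplied respectively by
\[
W(\nu)\,\zeta\beta_1(y_i)\beta_2(y_i)\prod_{j\ne i}\frac{qy_i-y_j}{y_i-y_j}
\qquad\mbox{and}\qquad
W(\nu)\,\alpha_1(y_i)\alpha_2(y_i)\prod_{j\ne i}\frac{qy_j-y_i}{y_j-y_i}.
\]
The first expression vanishes if no box can be added to column $i$, since then $y_{i-1}=qy_i$. The second vanishes if no box can be removed. In that case either $y_i=qy_{i+1}$, or the column is empty and last in its diagram, so that $y_i=1/a_1$ or $y_i=1/a_2$.

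If $\nu^+$ is obtained by adding a box to column $i$, then $y_i$ becomes $ty_i$, and (\ref{W}) gives
\[
\frac{W(\nu^+)}{W(\nu)}=\frac{\zeta\beta_1(y_i)\beta_2(y_i)}{\alpha_1(ty_i)\alpha_2(ty_i)}\prod_{j\ne i}\frac{qy_i-y_j}{y_i-y_j}\cdot\frac{y_j-ty_i}{qy_j-ty_i}.
\]
So the term $(\nu,i)$ on the left equals the term $(\nu^+,i)$ on the right. \qed

\paragraph{Proposition 12.} Let $\rho=\prod_{i=1}^Ny_i^0=t^{-N}Q^{-n}q^{-\binom m2-\binom n2}$. Then, as polynomials in $\sigma$,
\begin{equation}
\sum_{k+j=N}[\zeta\sigma,1]_k\,[1,\sigma]_j\ J_k(\Lambda)=(-1)^N\rho\sum_{k+j=N}[a_1,\zeta\sigma b_2]_k\,[\sigma a_2,b_1]_j\ J_k(t\Lambda).
\label{shift}
\end{equation}

\paragraph{Proof.} Consider
\begin{align*}
X&=E(\zeta\sigma\beta_1)*E(\beta_1)^{-1}*E(\alpha_1)*E(\sigma\alpha_1)^{-1},\\
Y&=E(-\zeta\sigma b_2\,y\beta_1)^{-1}*E(-a_1y\beta_1)*E(-b_1y\alpha_1)^{-1}*E(-\sigma a_2\,y\alpha_1).
\end{align*}
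By (\ref{add}), $E(\beta_1)*E(-a_1y\beta_1)=E(\alpha_1\beta_1)=E(\alpha_1)*E(-b_1y\alpha_1)$. So the two middle factors have the same product in $X$ as in $Y$. Applying (\ref{add}) to the outer factors, we get
\[
X=E(\sigma\zeta\beta_1\beta_2)*Y*E(\sigma\alpha_1\alpha_2)^{-1}.
\]
Since $E(f)$ is a $*$-power series in $f$, iterating (\ref{trace}) gives $\av{E(\sigma\zeta\beta_1\beta_2)*F}=\av{F*E(\sigma\alpha_1\alpha_2)}$. Hence $\av X=\av Y$.

By (\ref{ratio}), $\av X$ is the left side of (\ref{shift}). The same expansion of $\av Y$ contains the extra factor $(-1)^Ny_1\cdots y_N=(-1)^N\rho\,t^{|\nu|}$. As $W(\nu)$ is proportional to $\Lambda^{|\nu|}$, this gives the right side. \qed

\paragraph{Lemma 13.} (Cf.~\cite{Sh,A2}.) For $i\in{\mathbb Z}$,
\begin{equation}
\hg\ \frac{x^i}{\varphi(Ax)\,\varphi(B\Lambda/x)}=q^{i(i+1)/2}\,x^i\ \frac{\varphi(-q^{i+1}Ax)\,\varphi(-q^{-i}B\Lambda/x)}{\varphi(AB\Lambda)}.
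\label{gamma}
\end{equation}

\paragraph{Proof.} At $A=0$ the identity follows by expanding both sides with (\ref{qbin}). The left side, as a function $F_i(A)$, satisfies $F_i(A)-F_i(qA)=AF_{i+1}(A)$. So does the right side, for which
\[
\frac{F_i(qA)}{F_i(A)}=\frac{1-AB\Lambda}{1+q^{i+1}Ax},\qquad \frac{F_{i+1}(A)}{F_i(A)}=\frac{q^{i+1}x+B\Lambda}{1+q^{i+1}Ax}.
\]
This recursion determines all Taylor coefficients in $A$ from the values at $A=0$. \qed

\paragraph{Proof of Theorem 8.} Each coefficient of (\ref{main}) is a Laurent polynomial in the masses. A Laurent polynomial that vanishes at all points (\ref{spec}) is zero, as one sees by varying first $l$ and then $m$ and $n$. We may therefore assume (\ref{spec}) and use Proposition 7.

From $\Phi(w)=\varphi(w)\Phi(tw)$ and $q=tv^2$ we obtain
\[
\cA_1=\frac{G(t\Lambda/x)}{\varphi(tvT_1x)\,\varphi(tvT_4\Lambda/x)},\qquad
\cA_3\,G(tqQ\Lambda/x)=\frac1{\varphi\big(vT_2x/(qQ)\big)\,\varphi(qtvQT_3\Lambda/x)}.
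\]
So the double products drop out of (\ref{main}), and it remains to prove
\begin{equation}
\hg^{-1}\,\varphi(tvT_1x)\,\varphi(tvT_4\Lambda/x)\,\psi(t\Lambda,x)
=\cA_2\ \hg\ \frac{\psi\big(\Lambda,x/(tqQ)\big)}{\varphi\big(vT_2x/(qQ)\big)\,\varphi(qtvQT_3\Lambda/x)}.
\label{half}
\end{equation}

The $k$-th term of (\ref{J}) is a series in $\Lambda$ times $x^i$, where $i=m-k$. Put $j=N-k=n+i$ and apply (\ref{gamma}) term by term. On the left take $A=-q^{-i}T_1/v$ and $B=-q^{j+1}$, for which $AB=tT_1T_4$. On the right take $A=vT_2/(qQ)$ and $B=qtvQT_3$, for which $AB=qT_2T_3$. After multiplication by $(tu)^m\varphi(-T_1T_2x)\varphi(-q\Lambda/x)/\varphi(tT_1T_4\Lambda)$, eq.~(\ref{half}) becomes
\begin{multline}
\sum_{k+j=N}q^{\binom k2-\frac{i(i+1)}2}(-tu)^k\,(-T_1T_2x;q)_k\,(-q\Lambda/x;q)_j\ J_k(t\Lambda)\\
=(qQ)^{-m}\sum_{k+j=N}q^{\binom k2+\frac{i(i+1)}2}(-tqQu)^k\,(-q^{-k}x/Q;q)_k\,(-q^{1+n-j}tQu;q)_j\ J_k(\Lambda).
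\label{finite}
\end{multline}

Now set $\sigma=-1/(tq^nQu)$, so that $\zeta\sigma=-x/(qQ)$. The four finite products are
\begin{align*}
(-T_1T_2x;q)_k&=a_1^{-k}\,[a_1,\zeta\sigma b_2]_k, & (-q^{-k}x/Q;q)_k&=(-1)^kq^{-\binom k2}\,[\zeta\sigma,1]_k,\\
(-q\Lambda/x;q)_j&=(-qu)^j\,[\sigma a_2,b_1]_j, & (-q^{1+n-j}tQu;q)_j&=(tq^nQu)^jq^{-\binom j2}\,[1,\sigma]_j .
\end{align*}
Using $\frac{i(i+1)}2=\binom{m+1}2-km+\binom k2$ and $\binom j2=\binom N2-k(N-1)+\binom k2$, we find that the remaining monomial on each side is independent of $k$. Eq.~(\ref{finite}) takes the form
\[
(-u)^Nq^{\,n-\binom m2}\sum_{k+j=N}[a_1,\zeta\sigma b_2]_k\,[\sigma a_2,b_1]_j\,J_k(t\Lambda)
=(tu)^NQ^nq^{\binom{n+1}2}\sum_{k+j=N}[\zeta\sigma,1]_k\,[1,\sigma]_j\,J_k(\Lambda).
\]
The ratio of the two prefactors is $(-1)^N\rho$, so this is (\ref{shift}). \qed

\section{Conclusion}

The proof accounts for the shape of the equation. The double infinite products in $\cA_1$ and $\cA_3$ come from the sum over the second gauge node. The rest is the Ward identity (\ref{trace}) in exponentiated form. This gives, for the Jackson sum, the Ward-identity derivation that was asked for at the end of \cite{Sh}. The affine Toda equation of \cite[Corollary 21]{Sh} follows on letting the $T_i$ tend to zero. The equality of the Nekrasov sum with a Dotsenko--Fateev contour integral is a separate statement, Conjecture 17 of \cite{Sh}, which we neither use nor prove.

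A $\widehat{\mathfrak{gl}}_N$ version of the equation is conjectured in \cite{A3}, where the truncated Laumon series is again written as a Jackson integral. Summation by parts as in Lemma 11 is available for such integrals, so one may ask whether an identity like that of Proposition 12 exists in higher rank.

\end{document}
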